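\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\emd}{\mathrm{EMD}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\route}{\texttt{Route}}
\newcommand{\separate}{\texttt{Separate}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rec}{\Gamma^{\mathrm{rec}}}

\title{Sublinear-Time Earth Mover's Distance\\ Beyond the Exponential Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beretta and Rubinstein showed that the Earth Mover's Distance (EMD) between two distributions of support size $n$, under arbitrary costs in $[0,1]$, can be estimated within $\pm\gamma$ in time $O(n^{2-\varepsilon})$. The saving $\varepsilon$ in their analysis is at best doubly exponentially small in $1/\gamma$. We prove that a \emph{subexponential} dependence suffices:
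\[
\varepsilon = 2^{-(1/\gamma)^{o(1)}}.
\]
\begin{itemize}
\item The bound is on running time. It is unconditional, needs no triangle inequality, and uses $O(n/\gamma^2)$ samples.
\item The same saving holds for the size of a maximum bipartite matching, with or without a knapsack constraint, given access to the matrix of the graph.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be probability distributions on a space with a cost function $d(\cdot,\cdot)\in[0,1]$. Their \emph{Earth Mover's Distance} is
\[
\emd(\mu,\nu)=\min\big\{\mathbb E_{(x,y)\sim\pi}[d(x,y)] \;\big|\; \pi \text{ has marginals } \mu \text{ and } \nu\big\}.
\]
If both supports have size $n$, there are $n^2$ relevant costs. Beretta and Rubinstein \cite{BR24} discovered that an additive estimate needs only a polynomially small fraction of them: for every $\gamma>0$ there is an $\varepsilon>0$ such that error $\gamma$ is achievable in time $O(n^{2-\varepsilon})$. It is now known that $\varepsilon$ must tend to $0$ with $\gamma$ \cite{ABRR25}. The remaining question is how fast.

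The algorithm of \cite{BR24} builds a sequence of oracles, each on top of the previous one, and each costs a constant factor in $\varepsilon$. Its analysis allows a sequence of length exponential in $1/\gamma$, and so guarantees no more than $\varepsilon=2^{-2^{\Omega(1/\gamma)}}$. A more economical sequence meets a natural barrier. Augmenting paths can have $1/\gamma$ edges, and spending one oracle per edge already gives $\varepsilon=2^{-\Omega(1/\gamma)}$.

We go past this barrier. For a suitable absolute constant $K$ and all sufficiently small $\gamma$, put
\begin{equation}\label{eq:eps}
\varepsilon(\gamma)=2^{-2^{K(\log(1/\gamma))^{2/3}(\log\log(1/\gamma))^{1/3}}}.
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:emd}
Fix a sufficiently small $\gamma>0$. Let $\mu,\nu$ be distributions of support size at most $n$, given by sample access, and let $d(\cdot,\cdot)\in[0,1]$ be any cost function, given by query access. There is an algorithm that draws $O(n/\gamma^2)$ samples, runs in time $O(n^{2-\varepsilon(\gamma)})$, and with high probability returns $\emd(\mu,\nu)$ up to an additive error $\gamma$.
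\end{theorem}

Thus, for every $\theta>0$, we have $\varepsilon(\gamma)\ge 2^{-1/\gamma^{\theta}}$ once $\gamma$ is small enough. Equivalently, the error achievable in time $n^{2-\varepsilon}$ decays faster than every power of $1/\log(1/\varepsilon)$. We know of no earlier bound of the form $2^{-o(1/\gamma)}$, even for unweighted bipartite matching. As in \cite{BR24}, the constant hidden in the running time depends on $\gamma$.

The statement one would most like to have is $\varepsilon=\poly(\gamma)$. We do not prove it, and we do not rule it out.

\paragraph{Distributions of unbounded support.}
The improvement carries over to distributions that are only close to having small support.

\begin{corollary}\label{cor:emd}
Suppose that $d$ is a metric with values in $[0,1]$, and that each of $\mu,\nu$ is within EMD $\xi$ of some unknown distribution of support size $n$. Then, with the resources of Theorem~\ref{thm:emd}, we can estimate $\emd(\mu,\nu)$ within $4\xi+\gamma$ with high probability.
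\end{corollary}

\paragraph{Matching under a budget.}
It also carries over to the graph problem studied in \cite{BR24}.

\begin{theorem}\label{thm:knapsack}
Fix a sufficiently small $\gamma>0$. Given a budget $B$ and query access to the matrix of nonnegative edge costs of an $n$-vertex bipartite graph, we can estimate the largest size of a matching of cost at most $B$ within $\pm\gamma n$, with high probability, in time $O(n^{2-\varepsilon(\gamma)})$.
\end{theorem}

\subsection{Related Work}

\paragraph{Additive approximation of EMD.}
Before \cite{BR24}, additive approximations for general costs read the whole matrix \cite{AWR17,LMR19}. For Euclidean costs, Andoni and Zhang \cite{AZ23} obtained a multiplicative approximation in subquadratic time by geometric methods.

\paragraph{Sublinear matching.}
The algorithm of \cite{BR24} rests on that of Bhattacharya, Kiss and Saranurak \cite{BKS23}, which estimates the matching number within $\pm\gamma n$ in time $n^{2-\Omega_\gamma(1)}$. These two papers are the closest to ours. From \cite{BKS23} we take the representation of all intermediate objects by oracles. We also take the idea, which they attribute to \cite{BRR23a}, of using a sample to either find a matching in a hidden induced subgraph or reduce its degree. Our Lemma~\ref{lem:container} is a version of that step. They boost the approximation with McGregor's scheme \cite{McG05}. There are schemes with only $\poly(1/\gamma)$ rounds of maximal matching \cite{ALT21}, but if every round costs a constant factor in $\varepsilon$, these still give an exponential dependence.

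\paragraph{Bounded degree.}
In graphs of maximum degree $\Delta$, matchings can be computed locally \cite{PR07,YYI12,LRY17}. Cohen and Roghani \cite{CR26} recently achieved $\Delta^{O(1/\gamma)}$ queries for bipartite graphs, matching a lower bound of \cite{BRR23b}. These bounds give nothing when the degree is a large power of $n$.

\paragraph{Lower bounds.}
For every $\varepsilon>0$, some constant error requires $\Omega(n^{2-\varepsilon})$ queries. This was proved for matching with adjacency lists in \cite{BRR24}, and for adjacency matrices and for EMD in \cite{ABRR25}. A large quantitative gap remains between these results and \eqref{eq:eps}.

\section{Technical Overview}

Sampling, rounding and a standard unfolding of weights reduce all of our results to the following one.

\begin{theorem}\label{thm:matching}
Fix a sufficiently small $\gamma>0$. Given adjacency-matrix access to a bipartite graph $G=(V_0\cup V_1,E)$ on $N$ vertices, we can estimate its matching number within $\pm\gamma N$, with high probability, in time $O(N^{2-\varepsilon(\gamma)})$.
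\end{theorem}

\paragraph{Where the exponential comes from.}
Say that an oracle has \emph{exponent} $q$ if a query takes time about $N^{1+q}$. Suppose that we have such oracles for $A\subseteq V_0$ and $B\subseteq V_1$, and want a large matching between them. In time $N^{2-\delta}$ we can afford to test an $N^{-q-\delta}$ fraction of the vertices. This detects only the parts of $G[A,B]$ with degree above $N^{q+\delta}$. The rest must be explored locally, which multiplies the exponent by a constant.

\paragraph{Containers.}
We keep two by-products of this step. First, if the dense part has a large matching, we can access one without increasing the exponent. Second, if it does not, we get \emph{explicit} sets $A^+,B^+$ that nearly contain $A,B$ and span a graph of degree about $N^{q+\delta}$. We call this graph a container. The sets $A^+,B^+$ are stored as tables, so they are free to consult, however expensive $A$ and $B$ were. Each exploration of a fixed container adds a fixed amount to the exponent. We can therefore explore it for $\poly(1/\gamma)$ adaptive rounds and lose only a factor $\poly(1/\gamma)$.

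\subsection{A Template Algorithm}

We look for a sparse subgraph that contains many augmenting paths. To this end we build a stack of $m$ vertex cuts, where $m$ is much smaller than $1/\gamma$. The $k$-th cut is small and is not crossed by any edge in the containers of the cuts below it. The edges that do cross it lie in its own container.

\paragraph{Landmarks.}
Let $j<k$. An edge that crosses the $k$-th cut is outside the $j$-th container. So one of its endpoints is missing from the $j$-th pair of tables, and this reveals on which side of the $j$-th cut that endpoint lies. An augmenting path has to cross all of the cuts. It is therefore dotted with landmarks that cost nothing to recognize.

\paragraph{Shorter paths.}
Suppose that, on many paths, a landmark inside the $j$-th cut is soon followed by a landmark outside it. Then a recursive call for shorter paths finds many edges across this cut. The call reads only the tables, so its exponent does not depend on the height of the stack.

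If this does not happen, the crossings are bunched at a few places on each path. At such a place we see outside landmarks for cuts $j_0<j_1<\dots<j_L$ in quick succession, but perhaps no inside landmark to start from. We then start from \emph{all} vertices and route toward the landmarks for $j_1$. Either we succeed, or the path goes through a bottleneck of much smaller size. That bottleneck is inside cut $j_2$, and it becomes the next source. After $L=O(\log(1/\gamma))$ attempts, the bottleneck is negligible.

\subsection{Implementing the Template in Sublinear Time}

Each cut is found by a perceptron-style search with $\poly(1/\gamma)$ updates. When the recursive calls return many edges across the $k$-th cut, we update that cut and throw away everything above it. This may happen a huge constant number of times, but the exponents of the discarded oracles do not accumulate. Altogether, each level of recursion multiplies the \emph{logarithm} of the loss in the exponent by $L$ and adds roughly $m$ to it. Balancing these two effects gives \eqref{eq:eps}.

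\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:template} presents the template and proves it correct, and Section~\ref{sec:impl} implements it. Section~\ref{sec:main} derives the theorems above.

\section{Preliminaries}\label{sec:prelim}

Let $V=V_0\cup V_1$ and $N=|V|$. We write $\operatorname{mm}(\cdot)$ for the matching number, ignoring directions, and $G[A,B]$ for the subgraph between $A\subseteq V_0$ and $B\subseteq V_1$. For $f:V\to\mathbb R_{\ge0}$ let $f(Z)=\sum_{v\in Z}f(v)$ and $\|f\|=f(V)$. Paths are simple, their length is their number of arcs, and $f(P)$ is the sum of $f$ over the vertices of $P$. Logarithms are to base $2$. All parameters other than $N$ are constants, and $o(1)$ refers to $N\to\infty$.

The \emph{residual digraph} $D$ of a matching $M$ has a \emph{forward arc} from $V_0$ to $V_1$ for each edge of $G$, and a \emph{back arc} from $V_1$ to $V_0$ for each edge of $M$. Its paths from a free vertex of $V_0$ to a free vertex of $V_1$ are exactly the augmenting paths. Reversing all arcs of $D$ amounts to exchanging $V_0$ and $V_1$. We identify subgraphs of $G$ with sets of forward arcs.

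\begin{definition}[Separation]
A \emph{separation} is an ordered partition $(R,C,Q)$ of $V$, possibly with empty parts. An arc \emph{crosses} it if it goes from $R$ to $Q$. The separation is \emph{closed} for a set of arcs $\Gamma$ if no arc of $\Gamma$ crosses it. It \emph{avoids} $T\subseteq V$ if $R\cap T=\emptyset$.
\end{definition}

\begin{definition}[Oracles]
An oracle for a set or function on $V$ returns its value at a given vertex. A graph or digraph is \emph{thin} if its maximum degree is $\polylog (N)$, and an oracle for it lists all edges or arcs at a given vertex. An oracle has \emph{exponent} $q$ if every query takes time at most $N^{1+q+o(1)}$. A set is \emph{explicit} if it is stored as a table.
\end{definition}

Combining a constant number of oracles pointwise, or exploring a thin graph to constant depth, does not increase the exponent. If $f$ is bounded by a constant, then $O(\log N)$ queries estimate $\|f\|$ within any constant multiple of $N$.

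Every subroutine uses fresh random bits. Bits attached to vertices or pairs are drawn when first needed and then stored. So each oracle describes one fixed object, and the analysis may treat all bits as drawn in advance. We run a constant number of subroutines, each failing with probability $o(1)$, and we assume throughout that none fails.

We use two results on local computation.

\begin{lemma}[\cite{LRY17}]\label{lem:lry}
For every constant $\zeta>0$ there is a randomized algorithm that, given adjacency lists of a graph $H$ on $N$ vertices with maximum degree $\Delta$, answers mate queries for a fixed matching of size at least $(1-\zeta)\operatorname{mm}(H)$. Each query takes time $(\Delta\log N)^{O_\zeta(1)}$, and the algorithm succeeds with probability $1-o(1)$.
\end{lemma}

\begin{lemma}[After \cite{YYI12}]\label{lem:greedy}
Let $H$ be a graph on $V$ with maximum degree at most $\Delta$, in which any adjacency list can be produced in time $t\ge\Delta$. With probability $1-o(1)$ we obtain oracles, with query time $t\Delta^3\polylog(N)$, for a matching $M'$ of $H$ and for a vertex cover of $H$ of size at most $2|M'|+o(N)$.
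\end{lemma}
\begin{proof}
The greedy maximal independent set for a random order can be evaluated at a vertex by recursing on its earlier neighbors, in order, until one of them is found to be in the set. Yoshida, Yamamoto and Ito \cite{YYI12} prove that, in a graph with $n'$ vertices and $m'$ edges, the expected number of calls from a uniformly random vertex is at most $1+m'/n'$. In the line graph of $H$, the expected number of calls summed over all starting edges is therefore at most $N\Delta^2$.

Abort any evaluation that exceeds $\Delta^2\log^2N$ calls. By Markov's inequality, with probability $1-o(1)$ at most $N/\log N$ edges are aborted. Let $M'$ consist of the edges whose evaluation finishes and accepts. Every edge of the greedy maximal matching is in $M'$ or is aborted, so the endpoints of these edges form the required cover. A vertex query evaluates at most $\Delta$ edges.
\end{proof}

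\section{A Template Algorithm}\label{sec:template}

This section ignores running time. We fix a sufficiently small $\gamma$ and set
\begin{gather*}
L=\lceil 2\log(1/\gamma)\rceil,\qquad \zeta=2^{-L},\qquad r=\lceil (L/\log L)^{1/3}\rceil\ge3,\qquad b=\lceil(2/\gamma)^{1/r^2}\rceil,\\
w=32b(L+1),\qquad m=wb^r,\qquad a=200L\lceil b^{2/r}\rceil,\qquad \alpha_h=a^{h+r}\quad(-r\le h\le r^2).
\end{gather*}
At height $h$ of the recursion we handle paths of length less than $b^h$ with congestion $\alpha_h$. The top height is $r^2$, and $b^{r^2}\ge2/\gamma$. Let $\alpha=\alpha_{r^2}$ and $\Xi=L^{2/3}(\log L)^{1/3}$. Since $\log b=O(L/r^2)$, we have
\begin{equation}\label{eq:sizes}
\alpha,\ m,\ L^{r^2}\ \le\ 2^{O(r^2\log L+L/r)}=2^{O(\Xi)}.
\end{equation}
In particular $88L\alpha\le1/\gamma$ for small $\gamma$. Also, $a^r\ge(200L)^3b^2$ gives, for $h\ge1$,
\begin{equation}\label{eq:alpha}
4+20L\alpha_{h-1}+3w^2L\alpha_{h-r}\le\Big(\frac1{50}+\frac1{10}+\frac1{100}\Big)\alpha_h\le\frac{\alpha_h}4.
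\end{equation}

\subsection{Routing and Separating}

Fix a residual digraph $D$. Our recursive problem is to send a supply $s$ to a set of sinks $T$.

\begin{definition}[Routing]\label{def:routing}
Let $s:V\to[0,1]$ and $T\subseteq V$. An \emph{$h$-routing} for $(s,T)$ consists of a set $X\subseteq V$, a function $z:V\to\mathbb R_{\ge0}$ and a set $\Gamma$ of arcs of $D$ such that:
\begin{enumerate}[(R1)]
\item $\|z\|\le\|s\|+\alpha_h\zeta N$;
\item $z(P)\ge1$ for every path $P$ in $D$ of length less than $b^h$ from $V\setminus X$ to $T$;
\item $s(X\cap R)\le\alpha_h(|C|+\zeta N)$ for every separation $(R,C,Q)$ that avoids $T$ and is closed for $\Gamma$.
\end{enumerate}
\end{definition}

Condition (R3) is the cut form of the statement that $\Gamma$ can carry the supply of $X$ to $T$ with congestion $\alpha_h$. Conditions (R1) and (R2) say that all other vertices are behind a small fractional bottleneck.

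We will define a procedure $\route_h(s,T)$ that returns an $h$-routing. For $h\le0$ it returns $(X,z,\Gamma)=(T,0,\emptyset)$, which is valid because only paths of length $0$ are involved. We first derive a second procedure from it.

\begin{lemma}\label{lem:separate}
Let $S,T\subseteq V$ and $F\ge\zeta N$. With at most $L$ successive calls to $\route_h$, a procedure $\separate_h(S,T,F)$ returns a function $z\ge0$ and a set of arcs $\Gamma$ such that:
\begin{enumerate}[(a)]
\item $z(P)\ge1$ for every path $P$ in $D$ of length less than $b^h$ from $S$ to $T$;
\item if some separation $(R,C,Q)$ avoids $T$, is closed for $\Gamma$, and has $S\cap Q=\emptyset$ and $|C|+\zeta N\le F$, then $\|z\|\le5L\alpha_hF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I\ge0$ be the least integer with $4\alpha_hF2^I\ge N$, so that $I<L$. Put $Y_0=S$. For $0\le i<I$ let
\[
s_i=\frac{4\alpha_hF2^i}{N}\,\one_{Y_i},\qquad (X_i,z_i,\Gamma_i)=\route_h(s_i,T),\qquad Y_{i+1}=Y_i\cap X_i.
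\]
Return $z=\one_{Y_I}+\sum_iz_i$ and $\Gamma=\bigcup_i\Gamma_i$. Every vertex of $S$ lies in $Y_I$ or outside some $X_i$, so (a) follows from (R2).

For (b), we have $Y_{i+1}\subseteq(X_i\cap R)\cup C$. By (R3), $s_i(Y_{i+1})\le\alpha_hF+|C|\le2\alpha_hF$, that is, $|Y_{i+1}|\le N/2^{i+1}$. Hence $\|s_i\|\le4\alpha_hF$ for all $i$, and $|Y_I|\le4\alpha_hF$. By (R1), each of the at most $L$ terms of $z$ has norm at most $5\alpha_hF$.
\end{proof}

\subsection{The Recursive Step}

Fix $h\ge1$ and an input $(s,T)$. Put $\kappa=\alpha_h/4\ge6$ and
\[
\cost(R,C,Q)=s(Q)+\kappa|C|.
\]

\begin{definition}[Stack]\label{def:stack}
A \emph{stack} has levels $k=1,\dots,m$. Level $k$ consists of a separation $(R_k,C_k,Q_k)$, sets $A_k\subseteq V_0$ and $B_k\subseteq V_1$, a set $\Gamma_k$ of arcs of $D$, and a number $\tau_k\ge0$, such that:
\begin{enumerate}[(S1)]
\item the separation avoids $T$, and $R_k\cap V_0\subseteq A_k$ and $Q_k\cap V_1\subseteq B_k$;
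\item it is closed for the back arcs, for $\Gamma_k$, and for $G[A_j,B_j]$ for every $j<k$;
\item its cost is at most $\tau_k+5\zeta N$, and every separation that avoids $T$ and is closed for $\Gamma_k$ has cost more than $\tau_k-\zeta N$.
\end{enumerate}
\end{definition}

Given a stack, we define the \emph{landmarks} of level $j$ and a size bound $F$ by
\[
S_j=V_1\setminus B_j,\qquad T_j=T\cup(V_0\setminus A_j),\qquad F=\zeta N+\max_k\frac{\tau_k+5\zeta N}{\kappa}.
\]
By (S1), $S_j\cap Q_j=\emptyset$ and $T_j\cap R_j=\emptyset$. Applying (S3) to the separation $(\emptyset,\emptyset,V)$ gives $\tau_k<\|s\|+\zeta N$. Thus, for every $k$,
\begin{equation}\label{eq:F}
|C_k|+\zeta N\le F\le\|s\|/\kappa+2\zeta N.
\end{equation}

Algorithm~\ref{alg:route} defines $\route_h$. Its Step 2 depends on the stack only through the landmarks and $F$. Section~\ref{sec:impl} shows how to meet the requirement that follows Step 2.

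\begin{algorithm}[ht]
\caption{$\route_h(s,T)$ for $h\ge1$.}\label{alg:route}
\textit{Step 1.} Build a stack.

\smallskip
\textit{Step 2.} Make the following recursive calls.
\begin{itemize}
\item For each $j$, let $z_j$ be the function returned by $\separate_{h-1}(S_j,T_j,F)$.
\item Let $s_{1,j}\equiv1$ for all $j$. For $i=1,\dots,L$, do the following. For each $j$, let $X_{i,j}$ and $z_{i,j}$ be returned by $\route_{h-r}(s_{i,j}/(2w),T_j)$. Then, for each $j$, set
\[
s_{i+1,j}=\min\Big\{1,\sum_{j-w\le j'<j}z_{i,j'}\Big\}.
\]
\item Repeat the previous item in the reversed digraph, with $S_j$ in place of $T_j$, to get $\bar s_{i,j},\bar X_{i,j},\bar z_{i,j}$.
\end{itemize}
Let $\rec$ be the union of the arc sets returned by all these calls, oriented as in $D$.

\smallskip
\textit{Requirement.} Every separation of the stack is closed for $\rec$.

\smallskip
\textit{Output.} Put
\[
u_j=z_{L,j}+\sum_{i=1}^Ls_{i,j}\one_{X_{i,j}\cap R_j},\qquad \bar u_j=\bar z_{L,j}+\sum_{i=1}^L\bar s_{i,j}\one_{\bar X_{i,j}\cap Q_j}.
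\]
Return $\Gamma=\bigcup_k\Gamma_k$, the set $X$ of vertices that lie in $Q_k$ for at least $m/4$ values of $k$, and
\[
z=\frac4m\sum_{j=1}^m\big(\one_{C_j}+z_j\big)+\frac1{2b^r}\sum_{j=1}^m\big(u_j+\bar u_j\big).
\]
\end{algorithm}

\paragraph{Analysis.}
We assume by induction that the recursive calls are correct, and verify the three conditions of Definition~\ref{def:routing}.

\begin{lemma}
The output of Algorithm~\ref{alg:route} satisfies (R3).
\end{lemma}
\begin{proof}
Let $(R,C,Q)$ avoid $T$ and be closed for $\Gamma$, and fix $k$. Consider the separation with first part $R\cup R_k$ and last part $Q\cap Q_k$. It avoids $T$, it is closed for $\Gamma_k$, and its middle part is contained in $C\cup C_k$. By (S3),
\[
s(Q_k)+\kappa|C_k|\le\tau_k+5\zeta N<s(Q\cap Q_k)+\kappa|C|+\kappa|C_k|+6\zeta N.
\]
Hence $s(Q_k\cap R)\le s(Q_k\setminus Q)\le\kappa(|C|+\zeta N)$. By the definition of $X$,
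\[
s(X\cap R)\le\frac4m\sum_ks(Q_k\cap R)\le\alpha_h(|C|+\zeta N).\qedhere
\]
\end{proof}

\begin{lemma}
The output of Algorithm~\ref{alg:route} satisfies (R1).
\end{lemma}
\begin{proof}
The $j$-th separation is closed for $\rec$ and avoids $T_j$, and $S_j\cap Q_j=\emptyset$. So \eqref{eq:F} and Lemma~\ref{lem:separate}(b) give $\|z_j\|\le5L\alpha_{h-1}F$.

Write $\alpha'=\alpha_{h-r}$. By (R1) for the recursive calls, $\|z_{i,j}\|\le\|s_{i,j}\|/(2w)+\alpha'\zeta N$. Induction on $i$ then gives
\[
\|s_{i,j}\|\le2^{1-i}N+2w\alpha'\zeta N,
\]
and so $\|z_{L,j}\|\le3\alpha'\zeta N\le3\alpha'F$. Applying (R3) for the recursive calls to the $j$-th separation gives $s_{i,j}(X_{i,j}\cap R_j)\le2w\alpha'F$. Therefore $\|u_j\|\le3wL\alpha'F$. The same bound holds for $\bar u_j$, because in the reversed digraph $(Q_j,C_j,R_j)$ avoids $S_j$ and is closed for the reverse of $\rec$.

Summing, and using $m=wb^r$, \eqref{eq:alpha} and \eqref{eq:F}, we get
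\[
\|z\|\le\big(4+20L\alpha_{h-1}+3w^2L\alpha'\big)F\le\kappa F\le\|s\|+\alpha_h\zeta N.\qedhere
\]
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
The output of Algorithm~\ref{alg:route} satisfies (R2).
\end{lemma}
\begin{proof}
Let $P=(v_0,\dots,v_t)$ be a path with $t<b^h$, $v_0\notin X$ and $v_t\in T$. We write $P[p,p']$ for its subpath from $v_p$ to $v_{p'}$. If $P$ meets $C_j$ for at least $m/4$ values of $j$, then $z(P)\ge1$. Otherwise, since $v_0\notin X$, the set
\[
J=\{j: v_0\in R_j\text{ and }P\cap C_j=\emptyset\}
\]
has at least $m/2$ elements.

\emph{Intervals.} For $j\in J$, every vertex of $P$ is in $R_j$ or $Q_j$. So its vertices in $S_j$ are in $R_j$, and its vertices in $T_j$ are in $Q_j$. Let $f_j$ be the first position with $v_{f_j}\in T_j$. Let $e_j$ be the last position before $f_j$ with $v_{e_j}\in S_j$, or $0$ if there is none. In both cases $v_{e_j}\in R_j$ and $v_{f_j}\in Q_j$. We claim that
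\begin{equation}\label{eq:nocross}
\text{for $j<k$ in $J$, no arc of $P[e_j,f_j]$ crosses the $k$-th separation.}
\end{equation}
Indeed, by (S2) such an arc is a forward arc outside $G[A_j,B_j]$. So its tail is in $T_j$ or its head is in $S_j$. The first case contradicts the choice of $f_j$. In the second case the head is not $v_{f_j}$, which lies in $Q_j$, and this contradicts the choice of $e_j$.

\emph{Short intervals.} Call $j\in J$ \emph{short} if $v_{e_j}\in S_j$ and $f_j-e_j<b^{h-1}$. For such $j$, Lemma~\ref{lem:separate}(a) gives $z_j(P)\ge1$. If at least $m/4$ indices are short, then $z(P)\ge1$. So assume that at least $m/4$ indices in $J$ are not short.

To each such $j$ we assign a multiple $g_j$ of $b^{h-1}$ with $e_j\le g_j\le f_j$. If $v_{e_j}\notin S_j$, we take $g_j=e_j=0$. Otherwise $f_j-e_j\ge b^{h-1}$, so a multiple exists. Classify these indices by the value of $g_j$ and by whether $v_{g_j}$ is in $R_j$ or in $Q_j$. There are at most $2b$ classes, so some class $J^*$ has at least $m/(8b)=4b^r(L+1)$ elements. Let $g$ be the common value of $g_j$ on $J^*$.

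\emph{Case 1: $v_g\in R_j$ for all $j\in J^*$.} For $j<k$ in $J^*$, the subpath $P[g,f_j]$ starts in $R_k$, and by \eqref{eq:nocross} it never leaves $R_k$. Thus
\begin{equation}\label{eq:inside}
P[g,f_j]\subseteq R_k,\qquad\text{and consequently}\qquad f_j<f_k.
\end{equation}
From $J^*$, in increasing order, form $4b^r$ disjoint groups of $L+1$ consecutive elements. Call a group $j_0<\dots<j_L$ \emph{good} if $j_L-j_0\le w$ and $f_{j_L}-f_{j_0}<b^{h-r}$. Summed over all groups, the first difference is less than $m=wb^r$ and the second is less than $b^h$. So each condition fails for fewer than $b^r$ groups, and at least $2b^r$ groups are good. To conclude that $z(P)\ge1$, it suffices to show that every good group contains an index $j$ with $u_j(P)\ge1$.

Fix a good group, and suppose that $u_{j_i}(P)<1$ for $i=1,\dots,L$. Let $P_i=P[f_{j_0},f_{j_i}]$. We show by induction that $s_{i,j_i}(P_{i-1})\ge1$ and $z_{i,j_i}(P_i)\ge1$ for $i=1,\dots,L$. The first inequality holds for $i=1$ because $s_{1,j_1}\equiv1$. Suppose it holds for $i$. By \eqref{eq:inside}, $P_{i-1}\subseteq R_{j_i}$. If also $P_{i-1}\subseteq X_{i,j_i}$, then $u_{j_i}(P)\ge1$, contrary to our assumption. So some vertex of $P_{i-1}$ is outside $X_{i,j_i}$. From that vertex, $P_i$ reaches $v_{f_{j_i}}\in T_{j_i}$ in fewer than $b^{h-r}$ steps. Hence (R2) for the recursive call gives $z_{i,j_i}(P_i)\ge1$. If $i<L$, then $j_{i+1}-j_i\le w$, so $s_{i+1,j_{i+1}}\ge\min\{1,z_{i,j_i}\}$ pointwise, and $s_{i+1,j_{i+1}}(P_i)\ge1$. This completes the induction. But now $u_{j_L}(P)\ge z_{L,j_L}(P_L)\ge1$, a contradiction.

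\emph{Case 2: $v_g\in Q_j$ for all $j\in J^*$.} Then $g\ne0$, so $v_{e_j}\in S_j$ for all $j\in J^*$. For $j<k$ in $J^*$, the subpath $P[e_j,g]$ ends in $Q_k$. By \eqref{eq:nocross} it lies entirely in $Q_k$, and so $e_k<e_j$. These are the facts \eqref{eq:inside} for the reversed path, with $Q_k,S_j,e_j$ in place of $R_k,T_j,f_j$. The rest of Case 1 used nothing else. It now applies in the reversed digraph and gives $\sum_j\bar u_j(P)\ge2b^r$.
\end{proof}

\subsection{From Routings to a Matching}

\begin{algorithm}[ht]
\caption{The outer loop.}\label{alg:outer}
Start with $M=\emptyset$ and repeat the following phase $\Phi=\lceil44L\alpha\ln(1/\gamma)\rceil$ times.
\begin{enumerate}
\item Let $S$ and $T$ be the free vertices of $V_0$ and $V_1$. In the residual digraph of $M$, run $\separate_{r^2}(S,T,F)$ for each $F\in\{N,N/2,\dots,\zeta N\}$. Let $\Gamma$ be the union of the arc sets returned.
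\item Replace $M$ by a matching in $M\cup\Gamma$ of size at least $\operatorname{mm}(M\cup\Gamma)-\zeta N$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:outer}
Algorithm~\ref{alg:outer} ends with $|M|\ge\operatorname{mm}(G)-(\gamma+\zeta)N$.
\end{lemma}
\begin{proof}
Let $g=\operatorname{mm}(G)-|M|$ at the start of a phase. If $g<\gamma N$, the gap after the phase is at most $(\gamma+\zeta)N$. Suppose that $g\ge\gamma N$. As in \cite{HK73}, there are $g$ vertex-disjoint augmenting paths, and at most $\gamma N/2\le g/2$ of them have more than $2/\gamma$ vertices. So at least $g/2$ of them have length less than $b^{r^2}$.

Since $88L\alpha\le1/\gamma$ and $\zeta\le\gamma^2$, one of the values tried satisfies
\[
4\zeta N\le\frac{g}{22L\alpha}<F\le\frac g{11L\alpha}.
\]
For this $F$, Lemma~\ref{lem:separate}(a) gives $\|z\|\ge g/2>5L\alpha F$. So no separation as in Lemma~\ref{lem:separate}(b) exists.

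Suppose that a set $C$ of at most $F-\zeta N$ vertices met every path from $S$ to $T$ in $\Gamma$. Taking $R$ to be the set reachable from $S\setminus C$ in $\Gamma-C$ would give just such a separation. Hence, by Menger's theorem, $\Gamma$ contains at least $F-\zeta N$ vertex-disjoint augmenting paths. The phase therefore gains at least $F-2\zeta N\ge g/(44L\alpha)$ edges. The claim follows from the choice of $\Phi$.
\end{proof}

\section{Implementing the Template in Sublinear Time}\label{sec:impl}

Fix a constant $\delta>0$, to be chosen in Section~\ref{sec:main}. That choice will keep all exponents at most $1/4$.

\subsection{Building a Container}

The next lemma makes the degree reduction of \cite{BKS23} explicit on both sides. Its proof runs on samples the familiar process that doubles edge weights and freezes saturated vertices, a fractional form of the peeling in \cite{PR07}. We borrow the word ``container'' from the method that goes back to Kleitman and Winston \cite{KW82}.

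\begin{lemma}\label{lem:container}
Let $A\subseteq V_0$ and $B\subseteq V_1$ have oracles of exponent $q\le1/4$. In time $N^{2-\delta+o(1)}$ we can compute explicit sets $A^+\subseteq V_0$ and $B^+\subseteq V_1$, and an oracle \emph{of the same exponent $q$} for a thin subgraph $\Gamma^+$ of $G[A,B]$. With probability $1-o(1)$:
\begin{enumerate}[(i)]
\item $G[A^+,B^+]$ has maximum degree at most $N^{q+\delta+o(1)}$;
\item $|A\setminus A^+|+|B\setminus B^+|\le40\operatorname{mm}(\Gamma^+)+o(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=A\cup B$, $\Delta=N^{q+\delta}$ and $I=\lfloor\log(N/\Delta)\rfloor$. A \emph{sample} contains each vertex independently with probability $(\log^5N)/\Delta$. In time $N^{2-\delta+o(1)}$ we can draw a sample, test its vertices for membership in $Y$, and read their rows of the matrix. We use $O(\log N)$ independent samples.

\emph{Freezing.} Let $U_0=V$. In round $i=0,\dots,I$, use a fresh sample to estimate, for every $v\in U_i$, the quantity
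\[
\ell_i(v)=\frac{2^i}N\cdot|\{\text{neighbors of $v$ in }Y\cap U_i\}|.
\]
Let $U_{i+1}$ be the explicit set of those $v\in U_i$ whose estimates so far sum to less than $1$.

By induction on $i$, we have $\ell_i(v)\le3$, and every estimate is correct within $1/(4\log N)$. Indeed, $\ell_0(v)\le1$. For $i\ge1$ and $v\in U_i$ we have $\sum_{j<i}\ell_j(v)\le3/2$, so $\ell_i(v)\le2\ell_{i-1}(v)\le3$. Each sampled vertex contributes at most $\log^{-5}N$ to an estimate, so a Chernoff bound gives the stated accuracy except with probability $\exp(-\Omega(\log^3N))$.

Let $U=U_{I+1}$. Give each edge $uv$ of $G$ the weight
\[
\omega_{uv}=\sum_{i\le I\,:\,u,v\in U_i}2^i/N\le2/\Delta.
\]
Then $\sum_{u\in Y}\omega_{uv}=\sum_{i\le I:\,v\in U_i}\ell_i(v)$. This sum is at most $5$ for every $v$, and at least $1/2$ if $v\notin U$. Moreover, every $v\in U$ has $\ell_I(v)\le3/2$, and hence at most $3\Delta$ neighbors in $Y\cap U$.

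\emph{The thin graph.} The edges of $G[A,B]$ have total weight at least $|Y\setminus U|/4$. Call $u\in Y$ \emph{heavy} if $\sum_{v\in V}\omega_{uv}>\log N$. This can be tested in time $N^{1+o(1)}$. Since $\sum_{u\in Y}\sum_v\omega_{uv}\le5N$, there are at most $5N/\log N$ heavy vertices, and the edges of $G[A,B]$ at them weigh $o(N)$ in total.

Mark each edge $e$ of $G$ independently with probability $\omega_e\log^2N$. Let $\Gamma^+$ consist of the marked edges between vertices of $Y$ that are not heavy. By Chernoff bounds, $\Gamma^+$ has maximum degree at most $10\log^2N$ and at least $(|Y\setminus U|/4-o(N))\log^2N$ edges. By K\H onig's theorem,
\[
|Y\setminus U|\le40\operatorname{mm}(\Gamma^+)+o(N).
\]
A vertex of $Y$ that is not heavy has at most $2\log^3N$ marked edges in all of $G$. To list its edges in $\Gamma^+$, we scan its row and test only the other endpoints of these edges. So the oracle has exponent $q$.

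\emph{The container.} Use a fresh sample to estimate degrees into $U\cap V_0$. Let $B^+$ consist of the vertices of $U\cap V_1$ whose estimate is at most $\Delta\log N$. By Chernoff bounds, these have degree at most $2\Delta\log N$ into $U\cap V_0$, and the rejected vertices have degree at least $(\Delta\log N)/2$. At most $3\Delta N$ edges join $U\cap V_0$ to $B\cap U$, so only $O(N/\log N)$ vertices of $B\cap U$ are rejected.

In the same way, let $A^+$ consist of the vertices of $U\cap V_0$ whose estimated degree into $B^+$ is at most $\Delta\log^2N$. At most $2\Delta N\log N$ edges join $U\cap V_0$ to $B^+$, so only $O(N/\log N)$ vertices are rejected. The graph $G[A^+,B^+]$ has maximum degree at most $2\Delta\log^2N$. This proves (i) and (ii).
\end{proof}

\subsection{Implementing One Level}

We return to $\route_h(s,T)$ and describe level $k$, given the explicit sets $A_j,B_j$ for $j<k$. Put $\theta=\zeta/(2\kappa)$ and $\eta=\zeta/(300\kappa)$. Note that $1/\theta$ is an integer.

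\paragraph{State.}
The level keeps a target $\tau_k$, a set of arcs $\Gamma_k$, and a point $(x_v,y_v)_{v\in V}$ in the convex set
\[
\mathcal K=\{x_v,y_v\ge0\text{ and }x_v+y_v\le1\text{ for all }v;\ \ x_v=0\text{ for }v\in T\}.
\]
Initially $\tau_k=0$, $\Gamma_k=\emptyset$ and $x=y=0$. A separation that avoids $T$ corresponds to the point $(\one_R,\one_Q)\in\mathcal K$, and the cost extends to the affine function
\[
\cost(x,y)=\sum_v\big(s(v)y_v+\kappa(1-x_v-y_v)\big).
\]
For $t\in\{\theta,2\theta,\dots,1\}$, the \emph{threshold separation} has $R=\{v:x_v>t\}$ and $Q=\{v:y_v>1+\theta-t\}$. These sets are disjoint, and the separation avoids $T$. Every arc $uv$ that crosses it satisfies
\begin{equation}\label{eq:margin}
x_u+y_v>1+\theta.
\end{equation}
For uniformly random $t$ we have $\Pr[v\in R]\ge x_v-\theta$ and $y_v-\theta\le\Pr[v\in Q]\le y_v$. So the average cost of the threshold separations is at most $\cost(x,y)+\zeta N$.

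\paragraph{Tests.}
To \emph{test} a separation against a set of arcs, apply Lemma~\ref{lem:greedy} to those arcs that cross it, and estimate the size of the matching within $\eta N$. If the estimate is at least $2\eta N$, the test \emph{fails}, and we have a matching of at least $\eta N$ crossing arcs. Otherwise it \emph{passes}, and we have a cover of the crossing arcs by at most $7\eta N$ vertices.

\paragraph{Updates.}
There are two kinds of update.
\begin{itemize}
\item A \emph{cost update} subtracts $\frac{\zeta}{2\kappa^2}\nabla\cost$ from $(x,y)$.
\item An \emph{arc update} takes the matching from a failed test and adds it to $\Gamma_k$. For each of its arcs $uv$, it subtracts $\theta/2$ from $x_u$ and from $y_v$.
\end{itemize}
Each update ends with the Euclidean projection onto $\mathcal K$, which acts on every vertex separately. After each block of $5000(\kappa/\zeta)^3$ updates we increase $\tau_k$ by $\zeta N$.

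\begin{algorithm}[ht]
\caption{Settling level $k$.}\label{alg:level}
\begin{enumerate}
\item Estimate the costs of all threshold separations within $\zeta N$. If every estimate exceeds $\tau_k+3\zeta N$, make a cost update and go to line 1. Otherwise let $(R,C,Q)$ be one with the smallest estimate.
\item Apply Lemma~\ref{lem:container} to $R\cap V_0$ and $Q\cap V_1$. Call the results $A_k$, $B_k$ and $\Gamma^+$.
\item Test $(R,C,Q)$ against the union of the back arcs, $\Gamma_k$, $\Gamma^+$ and all $G[A_j,B_j]$ with $j<k$. If the test fails, make an arc update and go to line 1.
\item Move the cover, $(R\cap V_0)\setminus A_k$ and $(Q\cap V_1)\setminus B_k$ into $C$. The result is $(R_k,C_k,Q_k)$, and the level is \emph{settled}.
\end{enumerate}
\end{algorithm}

Later we will test the settled separation against $\rec$. If that test fails, we make an arc update and resume Algorithm~\ref{alg:level}. Since line 4 only shrinks $R$ and $Q$, the arcs of such an update also satisfy \eqref{eq:margin}.

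\begin{lemma}\label{lem:level}
Starting from its initial state, a level makes at most $\Pi=10^4\alpha^3/\zeta^4$ updates. A settled level satisfies (S1), (S2) and (S3). It still does so after up to $7\eta N$ further vertices are moved into $C_k$.
\end{lemma}
\begin{proof}
We use the mistake-bound argument for the perceptron \cite{Nov62}. Consider a complete block of updates with target $\tau_k$. Suppose that some separation avoids $T$, has cost at most $\tau_k$, and is closed for $\Gamma_k$ as it stands at the end of the block. Let $(x^*,y^*)\in\mathcal K$ be its point, and let $\Psi\le2N$ be the squared distance from $(x,y)$ to it. Projection does not increase $\Psi$.

At a cost update, all threshold separations cost more than $\tau_k+2\zeta N$, so $\cost(x,y)>\cost(x^*,y^*)+\zeta N$. The gradient has squared Euclidean norm at most $2\kappa^2N$. Hence $\Psi$ drops by at least
\[
\frac{\zeta^2N}{\kappa^2}-\frac{\zeta^2N}{2\kappa^2}=\frac{\zeta^2N}{2\kappa^2}.
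\]
At an arc update, each arc $uv$ satisfies \eqref{eq:margin} and $x^*_u+y^*_v\le1$, so it lowers $\Psi$ by at least $\theta^2/2$. The total drop is at least $\eta N\theta^2/2=\zeta^3N/(2400\kappa^3)$.

In either case, a complete block would make $\Psi$ negative. So no such separation exists. As $\Gamma_k$ only grows, the lower bound in (S3) holds at all times. Applied to $(\emptyset,\emptyset,V)$, it gives $\tau_k<N+\zeta N$. So $\tau_k$ takes at most $1/\zeta+1$ values, which bounds the number of updates.

Line 4 ensures (S1) and (S2), and moving further vertices into $C_k$ preserves them. The separation chosen in line 1 costs at most $\tau_k+4\zeta N$. Every arc of $\Gamma^+$ crosses it, so a passed test implies $\operatorname{mm}(\Gamma^+)\le7\eta N$. By Lemma~\ref{lem:container}(ii), the total number of vertices moved, including the further ones, is at most
\[
7\eta N+280\eta N+o(N)+7\eta N\le300\eta N.
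\]
Each raises the cost by at most $\kappa$, so the final cost is at most $\tau_k+5\zeta N$.
\end{proof}

\subsection{Implementing the Template Algorithm}

We implement Steps 1 and 2 of Algorithm~\ref{alg:route} together. Settle levels $1,\dots,m$ in order, run Step 2, and test every level against $\rec$.
\begin{itemize}
\item If all tests pass, move each cover into the corresponding $C_k$ and produce the output.
\item Otherwise, pick a level $k$ whose test failed and make the arc update there. Discard the results of Step 2, and return all levels above $k$ to their initial state. Settle levels $k,\dots,m$, and run Step 2 and the tests again.
\end{itemize}
Each repetition increases the vector of update counts of the $m$ levels in lexicographic order. So there are at most $(\Pi+1)^m$ repetitions, which is a constant. By Lemma~\ref{lem:level}, we end with a stack. The last move changes neither the landmarks nor $F$. Hence the last execution of Step 2 is an execution for this stack, and the requirement of Algorithm~\ref{alg:route} holds.

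It remains to bound the exponents. Let $\lambda=8\Pi+9$, and define $\beta_h=1$ for $h\le0$ and $\beta_h=\lambda^m\beta_{h-1}^L$ for $h\ge1$.

\begin{lemma}\label{lem:exponent}
Suppose that $M$, $s$ and $T$ have oracles of exponent $q\ge\delta$, and that $\beta_hq\le1/4$. Then $\route_h(s,T)$ runs in time $N^{2-\delta+o(1)}$. It returns oracles of exponent $\beta_hq$ for $X$, $z$ and $\Gamma$, and $\Gamma$ is thin.
\end{lemma}
\begin{proof}
We use induction on $h$, the case $h\le0$ being trivial. Put $q_0=\beta_{h-1}^Lq$ and $q_k=\lambda^kq_0$.

The inputs to Step 2 are $M$, $T$, explicit sets and the number $F$. Its recursive calls depend on one another in chains of at most $L$ calls, and $\beta_{h-r}\le\beta_{h-1}$. So everything it produces has exponent $q_0$. This holds in \emph{every} repetition, because Step 2 never queries an oracle of the stack.

We claim that all oracles of level $k$ have exponent $q_k$. Assume this for the levels below $k$. By Lemma~\ref{lem:container}, their containers have degree at most $N^{\sigma+o(1)}$, where $\sigma=2q_{k-1}\ge q_{k-1}+\delta$. Suppose that the current point $(x,y)$ and the set $\Gamma_k$ have exponent $q'\ge q_0$. The threshold separations have exponent $q'$ as well. We apply Lemma~\ref{lem:container} with this exponent, so $\Gamma^+$ also has exponent $q'$.

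Now consider the test in line 3 of Algorithm~\ref{alg:level}. To list the crossing arcs at a vertex, we scan its row for container edges, query the thin graphs, and query the separation at $N^{\sigma+o(1)}$ endpoints. This takes time $N^{1+q'+\sigma+o(1)}$. By Lemma~\ref{lem:greedy}, the matching and the cover have exponent $q'+4\sigma$, and so does the settled separation. The later test against the thin graph $\rec$ adds nothing to this exponent.

Thus each update adds at most $8q_{k-1}$ to the exponent of the state. By Lemma~\ref{lem:level}, all oracles of level $k$ have exponent at most
\[
q_0+8(\Pi+1)q_{k-1}\le q_k,
\]
which proves the claim. The output is a pointwise combination of these oracles and those of Step 2, so it has exponent $q_m=\beta_hq$. Each $\Gamma_k$ is a union of at most $\Pi$ matchings, so $\Gamma$ is thin.

In total we make a constant number of recursive calls, container constructions and estimates. An estimate takes time $N^{5/4+o(1)}$, and the other operations take time $N^{2-\delta+o(1)}$. All values of $s,z,x,y$ come from a finite set of rationals that depends only on $\gamma$, so arithmetic on them takes constant time.
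\end{proof}

\section{Proof of our Main Theorems}\label{sec:main}

In each reduction below we lose a constant factor in $\gamma$, or polylogarithmic factors in time. Both are absorbed by increasing $K$ in \eqref{eq:eps}.

\subsection{Proof of Theorem~\ref{thm:matching}}

Let $\beta=\beta_{r^2}$ and $\delta=\frac14\beta^{-L\Phi}$. Neither $\beta$ nor $\Phi$ depends on $\delta$. Run Algorithm~\ref{alg:outer}, starting from an oracle of exponent $\delta$ for the empty matching.

The calls to $\separate$ within a phase do not depend on one another. By Lemmas~\ref{lem:separate} and~\ref{lem:exponent}, they multiply the exponent by at most $\beta^L$. The graph $M\cup\Gamma$ is thin, so Lemma~\ref{lem:lry} provides the new matching with no further increase. Hence all exponents are at most $1/4$, and the total time is $N^{2-\delta+o(1)}=O(N^{2-\delta/2})$.

Finally, we estimate $|M|$ within $\zeta N$ by sampling. By Lemma~\ref{lem:outer}, this is within $2\gamma N$ of $\operatorname{mm}(G)$ with probability $1-o(1)$. To get high probability, take the median of $O(\log N)$ runs, stopping any run that exceeds the time bound.

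The recurrence for $\beta_h$ gives $\log\beta\le mL^{r^2}\log\lambda$, and $\log\lambda=O(L)$. So, by \eqref{eq:sizes},
\[
\log(1/\delta)=O\big(L\Phi\cdot mL^{r^2}\cdot L\big)=2^{O(\Xi)},
\]
which is the bound \eqref{eq:eps}. \qed

\subsection{Proof of Theorem~\ref{thm:emd} and Corollary~\ref{cor:emd}}

We first pass to weights, using the unfolding of Kao, Lam, Sung and Ting \cite{KLST01}.

\begin{lemma}\label{lem:weights}
Given query access to an $n\times n$ matrix of weights in $[0,1]$, we can estimate the maximum weight of a matching within $\pm\gamma n$, with high probability, in time $O(n^{2-\varepsilon(\gamma)})$.
\end{lemma}
\begin{proof}
Let $W=\lceil2/\gamma\rceil$. Multiply each weight by $W$ and round it down to an integer $p(u,v)$. In the original scale, this loses at most $\gamma n/2$. Form a graph $G$ with copies $v^1,\dots,v^W$ of each vertex $v$, where $u^iv^j$ is an edge if and only if $i+j=p(u,v)+1$. An adjacency query costs one weight query.

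A matching of $p$-weight $k$ yields a matching of size $k$ in $G$. Conversely, let $k$ be the maximum $p$-weight. By Egerv\'ary's theorem there are integers $y_v\ge0$ with sum $k$ and $y_u+y_v\ge p(u,v)$ for all pairs. The set $\{v^i:i\le y_v\}$ is then a vertex cover of $G$ of size at most $k$. So $\operatorname{mm}(G)=k$. Apply Theorem~\ref{thm:matching} to $G$, which has $2Wn$ vertices, with accuracy $\gamma/4$, and divide the result by $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emd}]
Draw $n'=\lceil n/\gamma^2\rceil$ samples from each distribution, and let $\hat\mu,\hat\nu$ be the empirical distributions. By Cauchy--Schwarz, the expected total variation distance $\tv(\mu,\hat\mu)$ is at most $\frac12\sqrt{n/n'}\le\gamma/2$. By McDiarmid's inequality it exceeds $\gamma$ with probability at most $e^{-n/2}$. The same holds for $\nu$.

Gluing a transport plan to a maximal coupling shows that changing one marginal by $\gamma$ in total variation changes the EMD by at most $\gamma$. This uses only $d\in[0,1]$. So $\emd(\hat\mu,\hat\nu)$ is within $2\gamma$ of $\emd(\mu,\nu)$.

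Finally, $n'(1-\emd(\hat\mu,\hat\nu))$ is the maximum weight of a matching between the two samples under the weights $1-d$. Apply Lemma~\ref{lem:weights} and rescale $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:emd}]
We run the same algorithm and follow the coupling argument of \cite{BR24}. Let $\mu'$ have support size $n$ and satisfy $\emd(\mu,\mu')\le\xi$. For the analysis only, pair each sample from $\mu$ with a sample from $\mu'$ through an optimal coupling, and let $\hat\mu'$ be the empirical distribution of the partners. With high probability, $\emd(\hat\mu,\hat\mu')\le\xi+\gamma$ by Hoeffding's inequality, and $\emd(\hat\mu',\mu')\le\gamma$ as above. The triangle inequality gives $\emd(\mu,\hat\mu)\le2\xi+2\gamma$, and likewise for $\nu$. The total error is at most $4\xi+5\gamma$, and we rescale $\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:knapsack}}

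If $B=0$, apply Theorem~\ref{thm:matching} to the edges of cost $0$. Otherwise, let $k^*$ be the largest size of a \emph{fractional} matching of cost at most $B$. For each integer $k$, the cheapest fractional matching of size $k$ can be taken to be integral, by the integrality of minimum-cost flows. So the true answer is $\lfloor k^*\rfloor$.

Let $W(t)$ be the maximum weight of a matching under the weights $\max\{0,1-t\,c(e)\}\in[0,1]$, where $c(e)$ is the cost of $e$. Linear programming duality gives
\[
k^*=\min_{t\ge0}\big(W(t)+tB\big).
\]
A minimizer has $tB\le k^*\le n$. Since $W$ is nonincreasing, rounding $tB$ up to a multiple of $\gamma n$ raises the expression by at most $\gamma n$. We therefore estimate $W(t)+tB$ at these $O(1/\gamma)$ values of $t$ by Lemma~\ref{lem:weights}, and return the smallest estimate. The error is at most $2\gamma n+1$, and we rescale $\gamma$. \qed

\begin{thebibliography}{ABRR25}

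\bibitem[ABRR25]{ABRR25}
A.~Azarmehr, S.~Behnezhad, M.~Roghani and A.~Rubinstein. Tight pair query lower bounds for matching and earth mover's distance. FOCS 2025. arXiv:2510.16351.

\bibitem[ALT21]{ALT21}
S.~Assadi, S.~C. Liu and R.~E. Tarjan. An auction algorithm for bipartite matching in streaming and massively parallel computation models. SOSA 2021.

\bibitem[AWR17]{AWR17}
J.~Altschuler, J.~Weed and P.~Rigollet. Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration. NeurIPS 2017.

\bibitem[AZ23]{AZ23}
A.~Andoni and H.~Zhang. Sub-quadratic $(1+\epsilon)$-approximate Euclidean spanners, with applications. FOCS 2023.

\bibitem[BKS23]{BKS23}
S.~Bhattacharya, P.~Kiss and T.~Saranurak. Dynamic $(1+\epsilon)$-approximate matching size in truly sublinear update time. FOCS 2023. arXiv:2302.05030.

\bibitem[BR24]{BR24}
L.~Beretta and A.~Rubinstein. Approximate earth mover's distance in truly-subquadratic time. STOC 2024. arXiv:2310.19514.

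\bibitem[BRR23a]{BRR23a}
S.~Behnezhad, M.~Roghani and A.~Rubinstein. Sublinear time algorithms and complexity of approximate maximum matching. STOC 2023.

\bibitem[BRR23b]{BRR23b}
S.~Behnezhad, M.~Roghani and A.~Rubinstein. Local computation algorithms for maximum matching: new lower bounds. FOCS 2023.

\bibitem[BRR24]{BRR24}
S.~Behnezhad, M.~Roghani and A.~Rubinstein. Approximating maximum matching requires almost quadratic time. STOC 2024.

\bibitem[CR26]{CR26}
E.~Cohen and M.~Roghani. Optimal LCA and sublinear estimation for bipartite matching in $\Delta^{O(1/\varepsilon)}$ queries. arXiv:2611.06024, 2026.

\bibitem[HK73]{HK73}
J.~E. Hopcroft and R.~M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM J. Comput.} 2(4), 1973.

\bibitem[KLST01]{KLST01}
M.-Y. Kao, T.-W. Lam, W.-K. Sung and H.-F. Ting. A decomposition theorem for maximum weight bipartite matchings. \emph{SIAM J. Comput.} 31(1), 2001.

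\bibitem[KW82]{KW82}
D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41(2), 1982.

\bibitem[LMR19]{LMR19}
N.~Lahn, D.~Mulchandani and S.~Raghvendra. A graph theoretic additive approximation of optimal transport. NeurIPS 2019.

\bibitem[LRY17]{LRY17}
R.~Levi, R.~Rubinfeld and A.~Yodpinyanee. Local computation algorithms for graphs of non-constant degrees. \emph{Algorithmica} 77(4), 2017.

\bibitem[McG05]{McG05}
A.~McGregor. Finding graph matchings in data streams. APPROX 2005.

\bibitem[Nov62]{Nov62}
A.~B.~J. Novikoff. On convergence proofs on perceptrons. Symposium on the Mathematical Theory of Automata, 1962.

\bibitem[PR07]{PR07}
M.~Parnas and D.~Ron. Approximating the minimum vertex cover in sublinear time and a connection to distributed algorithms. \emph{Theoret. Comput. Sci.} 381, 2007.

\bibitem[YYI12]{YYI12}
Y.~Yoshida, M.~Yamamoto and H.~Ito. Improved constant-time approximation algorithms for maximum matchings and other optimization problems. \emph{SIAM J. Comput.} 41(4), 2012.

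\end{thebibliography}
\end{document}
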